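\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,a4wide}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}[1]{\mathbf{C}^{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\lip}[1]{\|#1\|_{\mathrm{Lip}}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title{Rigid Bodies in a Perfect Fluid\\ as the Limit of a Non Local Particle System}
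\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that smoothed particle hydrodynamics converges to classical solutions of the Euler--Newton system, which governs rigid bodies moving freely in a perfect fluid inside a bounded container. The result covers incompressible fluids, reached through the weakly compressible approximation, as well as barotropic gases. Error estimates are given for the bodies, the fluid and the hydrodynamic loads. Particles and bodies interact only through a convolution normalised on the moving fluid domain.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 65M75, 76M28, 74F10, 35Q31
\end{abstract}

\section{Introduction}
\label{sec:intro}

Smoothed particle hydrodynamics (SPH) replaces a fluid with particles, whose pressure depends on a non local average of their masses, see~\cite{GM,Lucy}. One of its main uses is the simulation of solids moved by a liquid, the liquid being treated as slightly compressible, see~\cite{Mon,MKI}. Convergence and boundary conditions are the first two \emph{grand challenges} of the method listed in~\cite{Vac}.

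The available convergence theory does not reach this situation. In~\cite{DGP,Evers} the number of particles diverges at fixed smoothing length. The joint limit to the compressible Euler equations is proved in~\cite{Oel} and in~\cite{FW1,FW2}, for the pressure $\rho^2$ and without boundaries. The recent work~\cite{GSW} reaches the pressures $\rho^\gamma$ with $\gamma\ge2$, on the torus. Fixed boundaries are treated in~\cite{BM} for scalar conservation laws, and in~\cite{GaMe,GMN} for particle methods based on optimal transport rather than on convolutions. To our knowledge, convergence was open both for the weakly compressible approximation of the incompressible Euler equations and for boundaries that are moved by the fluid. Below we prove it with both features present.

We start from an idea of Colombo and Rossi~\cite{CR}. To pose non local conservation laws in a bounded domain $\Omega$, they divide the convolution by the part of the kernel that lies in $\Omega$:
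\begin{equation}
\label{eq:conv}
(\mu *_\Omega W_h)(x)=\frac{1}{z(x)}\int W_h(x-y)\dd\mu(y),
\qquad
z(x)=\int_\Omega W_h(x-y)\dd y .
\end{equation}
The same factor $z$ had been introduced independently in the SPH literature to model walls, see~\cite{KBLP,Ferrand}, and the particle equations below are essentially those of~\cite{KBLP}. Here $\Omega$ is one of the unknowns. The dependence of~\eqref{eq:conv} on $\Omega$ confines the particles and produces the forces on the solids. No ghost particle, reflection rule or viscosity is added.

Let a container $\Omega_o\subset\R^d$, $d\ge2$, hold $J\ge0$ solids. The $j$-th solid has shape $S_j$ and mass distribution $\mm_j$, and its position is an orientation preserving isometry $Y_j(t)$. The fluid fills $\Omega_Y=\Omega_o\setminus\bigcup_jY_j(S_j)$, and $n$ is the unit normal pointing out of the fluid. Call $\RR$ the space of rigid velocity fields $x\mapsto \ell+Ax$, with $A$ skew symmetric. Under a constant gravity $g$, the Euler--Newton system reads
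\begin{equation}
\label{eq:EN}
\left\{
\begin{array}{l@{\qquad}l}
\partial_t\rho+\dive(\rho u)=0 & \text{in }\Omega_Y\\[2pt]
\rho\,(\partial_tu+u\cdot\nabla u)+\nabla P=\rho\, g & \text{in }\Omega_Y\\[2pt]
u\cdot n=0 & \text{on }\partial\Omega_o\\[2pt]
u\cdot n=(\dot Y_j\circ Y_j^{-1})\cdot n & \text{on }Y_j(\partial S_j)\\[2pt]
\displaystyle\int_{S_j}(\ddot Y_j-g)\cdot Z(Y_j)\dd\mm_j=\int_{Y_j(\partial S_j)}P\,Z\cdot n\dd S & \text{for all }Z\in\RR .
\end{array}
\right.
\end{equation}
The last line is the balance of linear and angular momentum. The system is closed in one of two ways:
\[
\textbf{(I)}\ \ \rho\equiv1 \ \text{ (incompressible fluid)},
\qquad\qquad
\textbf{(C)}\ \ P=p(\rho)\ \text{ (compressible fluid)}.
\]

The proof is a relative energy estimate in the sense of~\cite{Daf}, as in~\cite{Oel,GMN,GSW}. Two difficulties are specific to this problem. First, the exact and the approximate fluid occupy different domains. We match them through a volume preserving change of variables, a device taken from the theory of fluid--solid systems, see~\cite{IW,GS}. Second, the discrete pressure on the solids diverges in case~\textbf{(I)}, and we have no pointwise control on it. Part of its work cancels exactly. The rest is given a favourable sign by testing with a velocity that points slightly into the fluid. Coercivity comes from an identity for the volumes that~\eqref{eq:conv} assigns to the particles, a quantitative relative of the maximum diversity theorem in~\cite{LM}.

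\medskip

Section~\ref{sec:MR} states the convergence theorem, and Section~\ref{sec:EX} applies it to explicit kernels and pressure laws. All proofs are collected in Sections~\ref{sec:P2} and~\ref{sec:P3}.

\section{Main Result}
\label{sec:MR}

For a function $F$ on $\R^d$ we write $F_h(x)=h^{-d}F(x/h)$ and $\hat F(\xi)=\int F(x)e^{-i\xi\cdot x}\dd x$. Affine maps are measured by the Euclidean norm of their coefficients. Our assumptions are the following.

\begin{description}
\item[($\boldsymbol\Omega$)] $\Omega_o$ and the interiors of the compact sets $S_j$ are bounded open sets with $\C\infty$ boundary, and each $S_j$ is the closure of its interior. Each $\mm_j$ has a density on $S_j$ that lies between two positive constants.

\item[(p)] $p\colon[0,+\infty[\,\to[0,+\infty[$ is locally Lipschitz and non decreasing, with $p(0)=0$. For some $\gamma\ge1$, the ratio $p(r)/r^\gamma$ lies between two positive constants for large $r$. On an open interval $\cI\subseteq\,]0,+\infty[$, $p$ is of class $\C2$ with $p>0$ and $p'>0$.

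\item[(W)] $W\in\C2(\R^d)$ and $W(x)=\tilde W(|x|)$, where $\tilde W$ is non increasing, positive on $[0,1[$ and zero on $[1,+\infty[$. Moreover $\int W=1$ and, for some $k>d$ and $K>0$,
\[
|\nabla W|\le K\,W^{1-1/k},\qquad |\xi|\,|\nabla\hat W(\xi)|\le K\,\hat W(\xi).
\]
\end{description}

\noindent The last inequality implies $\hat W\ge0$, the known condition against particle pairing~\cite{DA}. Fourier conditions of this type go back to~\cite{Oel}.

\begin{definition}
\label{def:sol}
A \emph{classical solution} to~\eqref{eq:EN} on $[0,T]$ is a solution such that $Y$ is of class $\C2$, the solids $Y_j(t)(S_j)$ are pairwise disjoint and contained in $\Omega_o$, the maps $\rho,u,P$ are restrictions of functions in $\C2([0,T]\times\R^d)$, and $\rho(t,x)\in\cI$ for all $x\in\overline{\Omega_{Y(t)}}$.
\end{definition}

The unknowns of the particle system are the points $x_1,\dots,x_N$, with masses $m_i>0$, and the positions $X_1,\dots,X_J$ of the solids. Given the smoothing length $h>0$, set
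\begin{equation}
\label{eq:sigma}
\mu=\sum_im_i\delta_{x_i},\qquad
z=W_h*\Big(\chi_{\Omega_o}-\sum_j\chi_{X_j(S_j)}\Big),\qquad
\sigma=\frac{W_h*\mu}{z}.
\end{equation}
As long as the solids are disjoint and lie in $\Omega_o$, $\sigma$ is the convolution~\eqref{eq:conv} with $\Omega=\Omega_X$. Write $z_i=z(x_i)$, $\sigma_i=\sigma(x_i)$ and $\Sigma_j=X_j(\partial S_j)$. For a Mach number $\eps>0$, the equations of motion are
\begin{equation}
\label{eq:SPH}
\left\{
\begin{array}{l}
\displaystyle
\ddot x_i=g-\frac1{\eps^2}\sum_lm_l\left(\frac{p(\sigma_i)}{z_i\sigma_i^2}+\frac{p(\sigma_l)}{z_l\sigma_l^2}\right)\nabla W_h(x_i-x_l)
+\frac1{\eps^2}\,\frac{p(\sigma_i)}{z_i\sigma_i}\,\nabla z(x_i)\\[12pt]
\displaystyle
\int_{S_j}(\ddot X_j-g)\cdot Z(X_j)\dd\mm_j=\int_{\Sigma_j}\Pi\,Z\cdot n\dd S\qquad\text{for all }Z\in\RR\\[12pt]
\displaystyle
\Pi(y)=\frac1{\eps^2}\sum_im_i\,\frac{p(\sigma_i)}{z_i\sigma_i}\,W_h(x_i-y).
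\end{array}
\right.
\end{equation}
They are posed on the set where all $z_i$ are positive. Away from the boundary $z=1$, and the first line is the classical SPH equation.

To assign the initial data, split $\Omega_{Y(0)}$ into sets $Q_1,\dots,Q_N$ of positive measure and of diameter at most $\Delta$, and take
\begin{equation}
\label{eq:data}
x_i(0)\in Q_i,\quad m_i=\int_{Q_i}\rho(0,x)\dd x,\quad \dot x_i(0)=u(0,x_i(0)),\quad X(0)=Y(0),\quad\dot X(0)=\dot Y(0).
\end{equation}
No lattice structure is required. With $m=\min_im_i$, the error is measured by
\begin{equation}
\label{eq:err}
\cE=\eps^2+\frac1{\eps^2}\left(\frac{\Delta^2}{h^2}+\frac{h}{m^{1/k}}\right)\ \text{ in case \textbf{(I)}},
\qquad
\cE=\frac{\Delta^2}{h^2}+\frac{h}{m^{1/k}}\ \text{ in case \textbf{(C)}}.
\end{equation}
In case~\textbf{(C)} we always take $\eps=1$.

\begin{theorem}
\label{thm:main}
Assume \textup{\textbf{($\boldsymbol\Omega$)}}, \textup{\textbf{(p)}} and \textup{\textbf{(W)}}. Let $(\rho,u,P,Y)$ be a classical solution to~\eqref{eq:EN} on $[0,T]$, in case \textup{\textbf{(I)}} or \textup{\textbf{(C)}}. Then problem~\eqref{eq:SPH}--\eqref{eq:data} has a unique solution, defined for all $t\ge0$. Moreover, there are positive constants $\cE_o$ and $C$, independent of $h$, $\eps$, $\Delta$, $N$ and of the choice of the $Q_i$ and $x_i(0)$, such that the following holds whenever $\cE\le\cE_o$ and $t\in[0,T]$.
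\begin{enumerate}[\bfseries(1)]
\item The solids $X_j(t)(S_j)$ are pairwise disjoint and contained in $\Omega_o$, and
\[
|X_j(t)-Y_j(t)|^2+|\dot X_j(t)-\dot Y_j(t)|^2\le C\,\cE .
\]
\item If $y_i$ is the exact fluid trajectory, $\dot y_i=u(t,y_i)$ with $y_i(0)=x_i(0)$, then
\[
\sum_im_i\left(|x_i(t)-y_i(t)|^2+|\dot x_i(t)-\dot y_i(t)|^2\right)\le C\,\cE .
\]
\item The densities satisfy
\[
\sum_im_i\min\left\{1,\,|\sigma_i(t)-\rho(t,y_i(t))|^2\right\}\le C\,\eps^2\cE .
\]
\item Every particle is at distance less than $h$ from $\Omega_{X(t)}$, and the particles outside $\Omega_{X(t)}$ have total mass at most $C\eps^2\cE$.
\item The impulses of the forces and of the torques converge: for all $Z\in\RR$,
\[
\left|\int_0^t\left(\int_{\Sigma_j}\Pi\,Z\cdot n\dd S-\int_{Y_j(\partial S_j)}P\,Z\cdot n\dd S\right)\dd s\right|\le C\,|Z|\,\sqrt{\cE}.
\]
\end{enumerate}
\end{theorem}

\noindent The proof is in Section~\ref{sec:P2}. The time $T$ need not be small, and the solids may be arbitrarily lighter or heavier than the fluid.

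\section{The Case of Liquids and Gases}
\label{sec:EX}

In this section $d\in\{2,3\}$. We first exhibit piecewise polynomial kernels to which the theorem applies.

\begin{lemma}
\label{lem:kernel}
For every integer $k\ge5$, the kernel $W(x)=c_k\,(1-|x|)_+^k\,(1+k|x|)$, normalised so that $\int W=1$, satisfies \textup{\textbf{(W)}}.
\end{lemma}

Fix one of these kernels. Take for the $x_i(0)$ a maximal $\Delta/2$--separated subset of $\Omega_{Y(0)}$ and for the $Q_i$ its Voronoi cells in $\Omega_{Y(0)}$, and set
\begin{equation}
\label{eq:choice}
\Delta=h^{3k/(2k+d)},\qquad s=\frac{2(k-d)}{2k+d}.
\end{equation}

\subsection{Solids in a Tank of Water}

Weakly compressible SPH employs Tait's law or its linearisation. With a background pressure, and with negative values cut off, these laws are
\begin{equation}
\label{eq:tait}
p(r)=\tfrac1\gamma\,\max\{r^\gamma-\kappa,\,0\},\qquad\gamma\in\{1,7\},\quad\kappa\in[0,1[\,,
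\end{equation}
and $1/\eps$ is the numerical speed of sound.

\begin{lemma}
\label{lem:water}
Consider a classical solution in case \textup{\textbf{(I)}}. With~\eqref{eq:choice}, \eqref{eq:tait} and $\eps=h^{s/4}$, Theorem~\ref{thm:main} applies for small $h$, with $\cE\le Ch^{s/2}$.
\end{lemma}

\noindent For the existence of regular solutions to~\eqref{eq:EN} in case~\textbf{(I)} we refer to~\cite{HST,GST}. Buoyancy and added mass appear nowhere in~\eqref{eq:SPH}; in the limit both are recovered from the factor $z$.

\subsection{Solids in a Polytropic Gas}

\begin{lemma}
\label{lem:gas}
Let $p(r)=r^\gamma$ with $\gamma\ge1$ and $\cI=\,]0,+\infty[$. Consider a classical solution in case \textup{\textbf{(C)}}. With~\eqref{eq:choice}, Theorem~\ref{thm:main} applies for small $h$, with $\cE\le Ch^{s}$.
\end{lemma}

\noindent The three lemmas are proved in Section~\ref{sec:P3}.

\begin{remark}
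\rm Positivity of $p$ on the range of $\rho$ is essential to the proof. In case~\textbf{(I)} it amounts to a background pressure of order $\eps^{-2}$, so free surfaces are not covered. Neither are collisions, shocks, or the kernel with $k=4$, which is the one most common in practice. Time is not discretised, and we do not claim that the rates are optimal.
\end{remark}

\section{Proofs Related to Section~\ref{sec:MR}}
\label{sec:P2}

Introduce
\[
e(r)=\int_1^r\frac{p(r')}{r'^2}\dd r',\qquad U(r)=r\,e(r),\qquad q(r)=\frac{p(r)}r,\qquad E=\sum_im_i\,e(\sigma_i).
\]
Then $rU'-U=p$ and $U''=p'/r\ge0$. Write also $V_j=\dot X_j\circ X_j^{-1}\in\RR$.

\begin{lemma}
\label{lem:ode}
Problem~\eqref{eq:SPH}--\eqref{eq:data} has a unique global solution, and
\begin{equation}
\label{eq:ham}
m_i\ddot x_i=m_ig-\frac1{\eps^{2}}\nabla_{x_i}E,\qquad
\frac1{\eps^2}\dot E=\frac1{\eps^2}\sum_i\dot x_i\cdot\nabla_{x_i}E-\sum_j\int_{\Sigma_j}\Pi\,V_j\cdot n\dd S .
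\end{equation}
\end{lemma}

\begin{proof}
Both identities follow by differentiating~\eqref{eq:sigma}, since $\partial_tz(x)=\sum_j\int_{\Sigma_j}W_h(x-y)\,V_j\cdot n\dd S$. The function $z$ is $\C2$ in $(x,X)$, and the inertia of each solid is positive definite on $\RR$. Hence~\eqref{eq:SPH} is an ordinary differential equation with locally Lipschitz coefficients on the set where all $z_i>0$.

Since $z\le1$, we have $\sigma_i\ge m_iW_h(0)$, so each $e(\sigma_i)$ is bounded below. By~\eqref{eq:ham}, the sum of $\eps^{-2}E$ and of the total kinetic energy changes only through the work of gravity. It therefore stays bounded on bounded time intervals. As $e(r)\to+\infty$ for $r\to+\infty$, the velocities and the $\sigma_i$ stay bounded. Then $z_i\ge m_iW_h(0)/\sigma_i$ stays away from $0$, and the solution is global.
\end{proof}

The next five lemmas concern a single configuration. Fix $r_o,L>0$ and compact intervals $\cI_o,\cI_1\subset\cI$, with $\cI_o$ in the interior of $\cI_1$. Write $\lip f=\sup|f|+\mathrm{Lip}(f)$. We assume that:
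\begin{itemize}
\item $\Omega=\Omega_X$, with the solids at distance at least $r_o$ from each other and from $\R^d\setminus\Omega_o$;
\item $\mu(\R^d)\le L$ and $z_i>0$ for all $i$;
\item $\varrho\colon\R^d\to\cI_o$ is a reference density with $\lip\varrho\le L$.
\end{itemize}
The constants $C$, and those in $O(\cdot)$, depend only on $r_o,L,\cI_o,\cI_1$ and on \textbf{($\boldsymbol\Omega$)}, \textbf{(p)}, \textbf{(W)}. The length $h$ is small in terms of the same data. Since $\partial\Omega$ consists of rigid copies of fixed hypersurfaces, all geometric constants are uniform in $X$. Set
\[
\Lambda=\{x:\dist(x,\partial\Omega)<h\},\qquad I=\{x:\dist(x,\Omega)\le h/2\},\qquad \zeta(x)=\int_{\partial\Omega}W_h(x-y)\dd S(y).
\]

Item~(ii) below is a rescaled form of the lower bound on $z$ in~\cite{CR}.

\begin{lemma}
\label{lem:z}
\begin{enumerate}[\rm(i)]
\item $z=1$ on $\Omega\setminus\Lambda$, $0<z\le1$ on $\Lambda$, and $z=0$ elsewhere. Moreover, $\nabla z(x)=-\int_{\partial\Omega}W_h(x-y)\,n(y)\dd S(y)$.
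\item $z\ge1/C$ on $I$.
\item $z\le Ch\,\zeta$ outside $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~(i) follows from~\textbf{(W)} and the divergence theorem.

If $x\in I$, the interior sphere condition gives a ball of radius $h/8$ contained in $\overline\Omega\cap \overline{B(x,3h/4)}$. On this ball $W_h(x-\cdot)\ge\tilde W(3/4)h^{-d}$, which proves~(ii).

If $x\notin I$, define for $y\in\overline\Omega$
\[
F(y)=-\frac{y-x}{|y-x|^d}\int_{|y-x|}^{+\infty}h^{-d}\,\tilde W(r/h)\,r^{d-1}\dd r .
\]
Then $\dive F=W_h(x-y)$. Since $\tilde W$ is non increasing and vanishes beyond $1$, we have $|F(y)|\le|y-x|^{1-d}h^dW_h(x-y)\le2^{d-1}h\,W_h(x-y)$. The divergence theorem gives~(iii).
\end{proof}

In particular, all particles lie in $\Omega\cup\Lambda$. We use the measures
\[
\lambda=\chi_\Omega\dd x,\qquad \omega=\sum_i\frac{m_i}{\sigma_i}\,\delta_{x_i},\qquad \theta=\sum_i\frac{m_i}{z_i\sigma_i}\,\delta_{x_i},
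\]
so that $\mu=\sigma\omega$ and $\omega=z\theta\le\theta$. The weight $m_i/\sigma_i$ is the volume of the $i$-th particle. For a finite signed measure $\nu$, put
\[
\|\nu\|_h^2=\iint W_h(x-y)\dd\nu(x)\dd\nu(y)=(2\pi)^{-d}\int\hat W(h\xi)\,|\hat\nu(\xi)|^2\dd\xi .
\]
This defines a seminorm, because $\hat W\ge0$.

\begin{lemma}
\label{lem:vol}
For $\nu\in\{\lambda,\omega,\theta\}$ and all $x\in\R^d$,
\begin{equation}
\label{eq:loc}
\nu(B(x,h))\le Ch^d,\qquad\nu(\R^d)\le C,\qquad\nu(\Lambda)\le Ch .
\end{equation}
For every function $f$,
\begin{equation}
\label{eq:schur}
\|f\omega\|_h^2\le C\int f^2\dd\omega .
\end{equation}
If $f$ is bounded and Lipschitz, then
\begin{equation}
\label{eq:vol}
\int f^2\dd(\lambda-\omega)=\|f\,(\omega-\lambda)\|_h^2+\mathcal B(f)+O\big(h\lip f^2\big),
\end{equation}
where
\[
\mathcal B(f)=\frac12\iint W_h(x-y)\left(\frac{f(x)}{\sigma(x)}-\frac{f(y)}{\sigma(y)}\right)^2\dd\mu(x)\dd\mu(y)\ge0 .
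\]
\end{lemma}

\begin{proof}
Let $B$ be a ball of diameter $h/2$. For $x_i\in B$ we have $z_i\sigma_i=(W_h*\mu)(x_i)\ge\tilde W(1/2)h^{-d}\mu(B)$. Hence $\theta(B)\le h^d/\tilde W(1/2)$. The sets $B(x,h)$, $\Omega\cup\Lambda$ and $\Lambda$ are covered by $C$, $Ch^{-d}$ and $Ch^{1-d}$ such balls, respectively. This proves~\eqref{eq:loc}, the case $\nu=\lambda$ being clear. It follows that $W_h*\omega\le C$, and $2f(x)f(y)\le f(x)^2+f(y)^2$ gives~\eqref{eq:schur}.

For~\eqref{eq:vol}, let $\lip f\le1$. Expanding the square and using $W_h*\mu=z\sigma$,
\[
\mathcal B(f)=\int f^2z\dd\omega-\|f\omega\|_h^2 .
\]
Moreover $W_h*(f\lambda)=fz+O(h)$, so that
\[
\int f\;W_h*(f\lambda)\dd\omega=\int f^2z\dd\omega+O(h),\qquad\|f\lambda\|_h^2=\int f^2z\dd\lambda+O(h).
\]
Therefore $\|f(\omega-\lambda)\|_h^2+\mathcal B(f)=\int f^2z\dd(\lambda-\omega)+O(h)$. By Lemma~\ref{lem:z}(i) and~\eqref{eq:loc}, replacing $z$ with $1$ costs $O(h)$.
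\end{proof}

Set $U(r|r_*)=U(r)-U(r_*)-U'(r_*)(r-r_*)$. The function $U$ is convex, and uniformly convex on $\cI_1$. It is superlinear at infinity, where $U\ge r^\gamma/C$. Thus, for $r_*\in\cI_o$,
\begin{equation}
\label{eq:U}
\frac{(r-r_*)^2}C\le U(r|r_*)\le C(r-r_*)^2\ \text{ if }r\in\cI_1,
\qquad
U(r|r_*)\ge\frac{1+r^\gamma}C\ \text{ if }r\notin\cI_1 .
\end{equation}
Consequently, for all $r>0$,
\begin{equation}
\label{eq:p}
r+p(r)\le C\big(1+U(r|r_*)\big),\qquad|p(r)-p(r_*)-p'(r_*)(r-r_*)|\le C\,U(r|r_*).
\end{equation}
For a constant $C_o$ fixed in the next lemma, define
\begin{equation}
\label{eq:D}
\begin{aligned}
\cU&=\int U(\sigma|\varrho)\dd\omega,\\
\cD&=\cU+\int p(\varrho)\dd(\lambda-\omega)+C_oh
=E-\int U'(\varrho)\dd\mu+\int_\Omega p(\varrho)\dd x+C_oh .
\end{aligned}
\end{equation}
The last equality holds because $U(\sigma|\varrho)=\sigma e(\sigma)-\sigma U'(\varrho)+p(\varrho)$.

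\begin{lemma}
\label{lem:coer}
The constant $C_o>0$ can be chosen so that $\cD\ge\cU+h$. Moreover, if $\lip f\le1$,
\begin{align}
\left|\int f\dd(\lambda-\omega)\right|+\|f\,(\omega-\lambda)\|_h^2&\le C\,\cD,\label{eq:c1}\\
\left|\int f\dd(\varrho\lambda-\mu)\right|&\le C\,\big(\sqrt\cD+\cD\big).\label{eq:c2}
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eq:vol}, $\int\phi^2\dd(\lambda-\omega)\ge-Ch\lip\phi^2$ for every bounded Lipschitz $\phi$. The choice $\phi=\sqrt{p(\varrho)}$ gives the first claim.

Next take $\phi=\sqrt{C'p(\varrho)\pm f}$, where $C'\min_{\cI_o}p=2$. This yields
\[
\left|\int f\dd(\lambda-\omega)\right|\le C'\int p(\varrho)\dd(\lambda-\omega)+Ch\le C\cD .
\]
Applying this bound to $f^2$ and using~\eqref{eq:vol} once more, we get~\eqref{eq:c1}.

Finally, $\varrho\lambda-\mu=\varrho(\lambda-\omega)+(\varrho-\sigma)\omega$, and $\int|\sigma-\varrho|\dd\omega\le C(\sqrt\cU+\cU)$ by~\eqref{eq:U} and~\eqref{eq:loc}. This proves~\eqref{eq:c2}.
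\end{proof}

We now estimate the work of the discrete forces along a test velocity, including the work done at the boundary.

\begin{lemma}
\label{lem:work}
Let $v$ and $\nn$ be vector fields on $\R^d$ with $\C2$ norm at most $L$, and with $\nn=n$ on $\partial\Omega$. There is a constant $C_1$ with the following property. If $\delta=C_1h\,m^{-1/k}\le1$ and $b=v-\delta\nn$, then
\[
\cW:=\sum_ib(x_i)\cdot\nabla_{x_i}E-\eps^2\int_{\partial\Omega}\Pi\,v\cdot n\dd S
\ \le\ -\int p(\sigma)\dive v\dd\omega+C(\cD+\delta).
\]
\end{lemma}

\begin{proof}
The $\C2$ norm of $b$ is at most $2L$, whatever the value of $C_1$. Set
\[
\Gamma(x)=\int\big(b(x)-b(y)\big)\cdot\nabla W_h(x-y)\dd\mu(y).
\]
Differentiating $E$ and using Lemma~\ref{lem:z}(i), we find
\begin{equation}
\label{eq:W}
\cW=\int q(\sigma)\,\Gamma\dd\theta+\int p(\sigma(x))\int_{\partial\Omega}W_h(x-y)\,\big(b(x)-v(y)\big)\cdot n(y)\dd S(y)\dd\theta(x).
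\end{equation}

\emph{Step 1: the boundary.} For $y\in\partial\Omega$ and $|x-y|\le h$,
\[
\big(b(x)-v(y)\big)\cdot n(y)=\big(b(x)-b(y)\big)\cdot n(y)-\delta\le Ch-\delta\le-\delta/2
\]
provided $C_1$ is large, since $m\le L$. Thus $\cW\le\int\big(q(\sigma)\Gamma-\frac\delta2\,p(\sigma)\,\zeta\big)\dd\theta$.

Write $W_{il}=W((x_i-x_l)/h)$, and note that $\sum_lm_lW_{il}\ge mW(0)$. By~\textbf{(W)} and H\"older's inequality,
\[
|\Gamma(x_i)|\le\frac C{h^d}\sum_lm_lW_{il}^{1-1/k}\le\frac C{h^d}\Big(\sum_lm_lW_{il}\Big)^{1-1/k}\le Cm^{-1/k}z_i\sigma_i .
\]
For $x_i\notin I$, Lemma~\ref{lem:z}(iii) then gives
\[
q(\sigma_i)\,\Gamma(x_i)\le Ch\,m^{-1/k}p(\sigma_i)\,\zeta(x_i)\le\tfrac\delta2\,p(\sigma_i)\,\zeta(x_i),
\]
again for $C_1$ large. We fix $C_1$ in this way and conclude that $\cW\le\int_Iq(\sigma)\Gamma\dd\theta$.

\emph{Step 2: the main term.} Let
\[
H(x,y)=\big(b(x)-b(y)\big)\cdot\nabla W_h(x-y)+\dive b(x)\,W_h(x-y).
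\]
This kernel is bounded by $Ch^{-d}$ and vanishes for $|x-y|\ge h$. We have
\[
\int_Iq(\sigma)\Gamma\dd\theta=-\int_Ip(\sigma)\dive b\dd\omega+\mathcal R,
\qquad
\mathcal R=\int_I\int q(\sigma(x))\,\sigma(y)\,H(x,y)\dd\omega(y)\dd\theta(x).
\]
By~\eqref{eq:p} and~\eqref{eq:loc}, $\int_\Lambda p(\sigma)\dd\omega\le C\cD$ and $\int p(\sigma)\dd\omega\le C(1+\cD)$. The particles outside $I$ lie in $\Lambda$. Hence the first term equals $-\int p(\sigma)\dive v\dd\omega+O(\cD+\delta)$. It remains to show that $|\mathcal R|\le C\cD$.

\emph{Step 3: extreme densities.} Call $G$ the set of particle positions where $\sigma\in\cI_1$. By~\textbf{(p)}, $q(r)\le C(1+r^{\gamma-1})$. If $x\notin G$ or $y\notin G$, Young's inequality and~\eqref{eq:U} give
\[
q(\sigma(x))\,\sigma(y)\le C\big(1+\sigma(x)^\gamma+\sigma(y)^\gamma\big)\le C\big(U(\sigma|\varrho)(x)+U(\sigma|\varrho)(y)\big).
\]
On $I$ we have $\theta\le C\omega$, by Lemma~\ref{lem:z}(ii). By~\eqref{eq:loc}, these pairs contribute $O(\cU)$ to $\mathcal R$.

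For the remaining pairs, $q(\sigma(x))\sigma(y)$ is bounded. The measures $\chi_I\theta$ and $\omega$ coincide outside $\Lambda$, so replacing the former with the latter costs $O(h)$. By Taylor's formula,
\[
H(x,y)=\sum_{\alpha,\beta}\partial_\alpha b_\beta(x)\,M^{\alpha\beta}_h(x-y)+O(h^{1-d})\,\chi_{\{|x-y|<h\}},\qquad M^{\alpha\beta}(x)=\partial_\beta\big(x_\alpha W(x)\big),
\]
and the remainder also contributes $O(h)$. Fix $\alpha,\beta$ and write $M=M^{\alpha\beta}$ and $\langle\nu,\nu'\rangle=\iint M_h(x-y)\dd\nu(x)\dd\nu'(y)$. We are left to bound $\langle\nu_1,\nu_2\rangle$, where
\[
\nu_1=\partial_\alpha b_\beta\;q(\sigma)\,\chi_G\,\omega,\qquad\nu_2=\sigma\,\chi_G\,\omega .
\]

\emph{Step 4: the quadratic term.} Let $\bar\nu_1=\partial_\alpha b_\beta\,q(\varrho)\lambda$ and $\bar\nu_2=\varrho\lambda$. The kernel $M$ is even and has zero integral. Hence $M_h*\bar\nu_1$ and $M_h*\bar\nu_2$ are $O(h)$ outside $\Lambda$ and $O(1)$ on $\Lambda$. By~\eqref{eq:loc},
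\[
\langle\nu_1,\nu_2\rangle=\langle\nu_1-\bar\nu_1,\nu_2-\bar\nu_2\rangle+O(h).
\]
By~\textbf{(W)}, $|\hat M(\xi)|=|\xi_\beta\,\partial_\alpha\hat W(\xi)|\le K\hat W(\xi)$. The Cauchy--Schwarz inequality in Fourier variables gives
\[
|\langle\nu_1-\bar\nu_1,\nu_2-\bar\nu_2\rangle|\le K\,\|\nu_1-\bar\nu_1\|_h\,\|\nu_2-\bar\nu_2\|_h .
\]
Now
\[
\nu_1-\bar\nu_1=\partial_\alpha b_\beta\,q(\varrho)\,(\omega-\lambda)+\partial_\alpha b_\beta\,\big(q(\sigma)\chi_G-q(\varrho)\big)\,\omega ,
\]
and $(q(\sigma)\chi_G-q(\varrho))^2\le C\,U(\sigma|\varrho)$ by~\eqref{eq:U}. Hence $\|\nu_1-\bar\nu_1\|_h^2\le C\cD$, by~\eqref{eq:c1} and~\eqref{eq:schur}. The same argument applies to $\nu_2-\bar\nu_2$. Since $\cU+h\le\cD$, we obtain $|\mathcal R|\le C\cD$.
\end{proof}

\begin{lemma}
\label{lem:init}
Let $Q_1,\dots,Q_N$ be a partition of $\Omega$ into sets of diameter at most $\Delta$, with $x_i\in Q_i$ and $m_i=\int_{Q_i}\varrho\dd x>0$. If $\Delta/h$ is small enough, then $\cD\le C(\Delta^2/h^2+h)$.
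\end{lemma}

\begin{proof}
Set $a=\Delta/h+h$, and let $\tau(x)=x_i$ for $x\in Q_i$, so that $\mu=\tau_\#(\varrho\lambda)$. Then
\[
W_h*\mu=W_h*(\varrho\lambda)+O(\Delta/h)=\varrho z+O(a).
\]
By Lemma~\ref{lem:z}(ii), $|\sigma_i-\varrho(x_i)|\le Ca$ for all $i$. Hence $\cU\le Ca^2$ and, for $f=\sqrt{p(\varrho)}$, also $\mathcal B(f)\le Ca^2$.

The measure $f\omega-\tau_\#(f\lambda)$ has density $O(a)$ with respect to $\omega$. By~\eqref{eq:schur}, its seminorm is $O(a)$. Furthermore, $\|\tau_\#(f\lambda)-f\lambda\|_h^2$ equals
\[
\int_\Omega\int_\Omega\big[W_h(\tau(x)-\tau(y))-W_h(\tau(x)-y)-W_h(x-\tau(y))+W_h(x-y)\big]f(x)f(y)\dd x\dd y .
\]
The bracket is bounded by $C\Delta^2h^{-d-2}$ and vanishes for $|x-y|>3h$, so the integral is $O(\Delta^2/h^2)$. Thus $\|f(\omega-\lambda)\|_h^2\le Ca^2$, and~\eqref{eq:vol} gives $\int p(\varrho)\dd(\lambda-\omega)\le C(a^2+h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
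Existence and uniqueness are in Lemma~\ref{lem:ode}. From now on, constants may depend also on $g$, $T$ and the classical solution. Since $m$ is at most the total mass, taking $\cE_o$ small makes $h$, $\Delta/h$ and $h\,m^{-1/k}$ as small as needed, and also $\eps$ in case~\textbf{(I)}.

Extend $\rho,u,P$ to $[0,T]\times\R^d$ with bounded $\C2$ norms. We do so keeping $\rho$ in a compact interval $\cI_o\subset\cI$, with $\rho\equiv1$ in case~\textbf{(I)} and $P=p(\rho)$ in case~\textbf{(C)}. Set $\psi=P$ in case~\textbf{(I)} and $\psi=U'(\rho)$ in case~\textbf{(C)}. In both cases,
\begin{equation}
\label{eq:mom}
\partial_tu+u\cdot\nabla u+\nabla\psi=g\qquad\text{in }\Omega_Y .
\end{equation}

\paragraph{Matching the Two Domains.}
Choose $r_o$ so that, on $[0,T]$, the exact solids are at distance at least $3r_o$ from each other and from $\R^d\setminus\Omega_o$. Let $\chi_j$ be a smooth function equal to $1$ on the $r_o/2$--neighbourhood of $S_j$ and supported in its $r_o$--neighbourhood. For $Z(x)=\ell+Ax$ in $\RR$, the skew symmetric matrix
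\[
\Psi^Z_{\alpha\beta}(x)=\frac{\ell_\alpha x_\beta-\ell_\beta x_\alpha}{d-1}+\frac{(Ax)_\alpha x_\beta-(Ax)_\beta x_\alpha}{d}
\]
satisfies $\sum_\beta\partial_\beta\Psi^Z_{\alpha\beta}=Z_\alpha$. For $t\in[0,T]$ and $\eta\in\RR^J$, consider the divergence free field with components
\[
\sum_{j,\beta}\partial_\beta\Big(\big(\chi_j\circ Y_j(t)^{-1}\big)\,\Psi^{\eta_j}_{\alpha\beta}\Big).
\]
Let $\Phi^{t,\eta}$ be its time one flow, with $t$ and $\eta$ frozen. This diffeomorphism preserves volume, is the identity near $\R^d\setminus\Omega_o$, and satisfies $\Phi^{t,0}=\mathrm{Id}$. It is smooth in $(\eta,x)$, as is its inverse, and all the corresponding derivatives are $\C1$ in $t$. There is $\eta_o\in\,]0,1]$ such that, for $|\eta|\le\eta_o$, it coincides near $Y_j(t)(S_j)$ with the isometry $\exp\eta_j$ and moves points by less than $r_o$. We take $\eta_o$ so small that $\exp$ is a chart for the isometries on $\{|\eta_j|\le2\eta_o\}$.

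Let $R_j=X_j\circ Y_j^{-1}$, with linear part $O_j$, and define $\eta(t)$ by $\exp\eta_j=R_j$ and $\eta(0)=0$. As long as $|\eta|\le\eta_o$, the map $\Phi=\Phi^{t,\eta(t)}$ sends $\Omega_Y$ onto $\Omega=\Omega_X$. Define
\[
\varrho=\rho\circ\Phi^{-1},\qquad\tilde P=P\circ\Phi^{-1},\qquad\tilde\psi=\psi\circ\Phi^{-1},\qquad v=(\nabla\Phi\;u)\circ\Phi^{-1},\qquad Z_j=\dot R_j\circ R_j^{-1}\in\RR .
\]
Since $\Phi$ preserves volume, $\dive v=(\dive u)\circ\Phi^{-1}$. Differentiating $X_j=R_j\circ Y_j$ gives $Z_j(X_j)=\dot X_j-O_j\dot Y_j$. The boundary conditions in~\eqref{eq:EN} therefore become
\begin{equation}
\label{eq:bc}
v\cdot n=0\ \text{ on }\partial\Omega_o,\qquad v\cdot n=(V_j-Z_j)\cdot n\ \text{ on }\Sigma_j .
\end{equation}
Extend the normals of $\partial\Omega_o$ and of the $\partial S_j$ to fixed smooth fields, supported within distance $r_o/2$ of these surfaces. Let the latter move rigidly with the $X_j$, and call $\nn$ the sum of all of them.

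The assumptions of Lemmas~\ref{lem:z}--\ref{lem:work} then hold with a fixed $L$. We take $\delta$ and $b=v-\delta\nn$ from Lemma~\ref{lem:work}. Note that $h\le C\delta$ and $\eps^{-2}\delta\le C\cE$.

\paragraph{The Relative Energy.}
Set $w_i=\dot x_i-b(t,x_i)$ and
\[
\cK_f=\frac12\sum_im_i|w_i|^2,\qquad
\cK_s=\frac12\sum_j\int_{S_j}|Z_j(X_j)|^2\dd\mm_j,\qquad
\cG=\int_\Omega\tilde P\dd x-\int\tilde\psi\dd\mu .
\]
Define
\[
\cF=\cK_f+\cK_s+|\eta|^2+
\begin{cases}
\eps^{-2}\cD+\cG+C_2\,\eps^2&\text{in case \textbf{(I)}},\\
\cD&\text{in case \textbf{(C)}}.
\end{cases}
\]
In case~\textbf{(I)}, $\cG=\int\tilde P\dd(\lambda-\mu)$. For small $\eps$, \eqref{eq:c2} gives $|\cG|\le\frac12\eps^{-2}\cD+C\eps^2$. We fix $C_2$ so that, in both cases,
\begin{equation}
\label{eq:F}
\cF\ge\cK_f+\cK_s+|\eta|^2+\tfrac12\,\eps^{-2}\cD,\qquad\text{and moreover }\cF\ge\eps^2\text{ in case \textbf{(I)}}.
\end{equation}
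The total mass and $|\Omega|$ are constant in time. By~\eqref{eq:D}, in both cases
\begin{equation}
\label{eq:F2}
\cF=\cK_f+\cK_s+|\eta|^2+\eps^{-2}E+\cG+\text{constant}.
\end{equation}
At time $0$ we have $\eta=0$, $\cK_s=0$ and $\cK_f\le C\delta^2$. Lemma~\ref{lem:init} then gives $\cF(0)\le C\cE$.

Let $[0,T_*]\subseteq[0,T]$ be the largest interval on which $\cF\le\eta_o^2/4$. We work on this interval. There, $|Z_j|+|\dot O_j|+|\dot\eta|\le C\sqrt{\cK_s}$, so $\dot X$ and $\partial_t\nn$ are bounded. Write $\dot\Phi$ for the total time derivative of $\Phi$. Since $\Phi^{t,0}=\mathrm{Id}$ for all $t$,
\begin{equation}
\label{eq:Phi}
\|\Phi-\mathrm{Id}\|_{\C3}\le C|\eta|,\qquad\|\dot\Phi\|_{\C2}\le C\big(|\eta|+|\dot\eta|\big)\le C\sqrt\cF ,
\end{equation}
and the same bounds hold for $\Phi^{-1}$.

\paragraph{Evolution of the Relative Energy.}
By~\eqref{eq:Phi}, the quantities $v-u$, $\nabla v-\nabla u$, $\partial_tv-\partial_tu$ and $\nabla\tilde\psi-\nabla\psi$ are uniformly $O(\sqrt\cF)$. The left hand side of~\eqref{eq:mom} is Lipschitz in $x$, and every particle is within $h+C|\eta|$ of $\Omega_Y$. Hence, at every particle,
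\[
\partial_tb+b\cdot\nabla b+\nabla\tilde\psi-g=O\big(\sqrt\cF+\delta\big).
\]
Since $\dot w_i=\ddot x_i-(\partial_tb+b\cdot\nabla b)(x_i)-(w_i\cdot\nabla)b(x_i)$, the first identity in~\eqref{eq:ham} gives
\begin{equation}
\label{eq:d1}
\dot\cK_f=-\frac1{\eps^2}\sum_iw_i\cdot\nabla_{x_i}E+\sum_im_i\,w_i\cdot\nabla\tilde\psi(x_i)+O(\cF+\delta).
\end{equation}
For the solids,
\[
\dot\cK_s=\sum_j\int_{S_j}Z_j(X_j)\cdot\Big[(\ddot X_j-g)-O_j(\ddot Y_j-g)+(g-O_jg)-\dot O_j\dot Y_j\Big]\dd\mm_j .
\]
The last two terms contribute $O(\cF)$. For the first one, use~\eqref{eq:SPH} with $Z=Z_j$. For the second one, use~\eqref{eq:EN} with $Z=O_j^{\top}(Z_j\circ R_j)\in\RR$, and move the surface integral to $\Sigma_j$ through $R_j$. We obtain
\begin{equation}
\label{eq:d2}
\dot\cK_s=\sum_j\int_{\Sigma_j}(\Pi-\tilde P)\,Z_j\cdot n\dd S+O(\cF).
\end{equation}
Let $D_t=\partial_t+v\cdot\nabla$. In both cases $D_t\tilde P=\varrho\,D_t\tilde\psi$. By the transport theorem and~\eqref{eq:bc},
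\begin{equation}
\label{eq:d3}
\begin{aligned}
\dot\cG={}&\int D_t\tilde\psi\dd(\varrho\lambda-\mu)+\int_\Omega\tilde P\dive v\dd x\\
&+\sum_j\int_{\Sigma_j}\tilde P\,Z_j\cdot n\dd S-\sum_im_i\,w_i\cdot\nabla\tilde\psi(x_i)+O(\delta).
\end{aligned}
\end{equation}
Add~\eqref{eq:d1}, \eqref{eq:d2}, \eqref{eq:d3} and the second identity in~\eqref{eq:ham}. The terms with $\nabla\tilde\psi(x_i)$ cancel, as do the surface integrals of $\tilde P$. By~\eqref{eq:bc}, the terms with $\nabla_{x_i}E$ and with $\Pi$ add up to $\eps^{-2}\cW$. Also, $\frac{\mathrm d}{\mathrm dt}|\eta|^2\le C\cF$. Therefore~\eqref{eq:F2}, Lemma~\ref{lem:work} and~\eqref{eq:F} yield
\begin{equation}
\label{eq:dF}
\dot\cF\le\mathcal Q+C\big(\cF+\eps^{-2}\delta\big),
\end{equation}
where
\[
\mathcal Q=-\frac1{\eps^2}\int p(\sigma)\dive v\dd\omega+\int D_t\tilde\psi\dd(\varrho\lambda-\mu)+\int_\Omega\tilde P\dive v\dd x .
\]

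\paragraph{The Incompressible Case.}
Here $\dive v=0$ in $\Omega$, so the last term in $\mathcal Q$ vanishes and $|\dive v|\le Ch$ at every particle. By~\eqref{eq:p}, the first term is at most $C\eps^{-2}h(1+\cD)\le C\cF$. By~\eqref{eq:Phi}, $\lip{D_t\tilde\psi}\le C$. Then~\eqref{eq:c2} bounds the second term by
\[
C(\sqrt\cD+\cD)\le C(\eps^{-2}\cD+\eps^2)\le C\cF .
\]
Thus $\mathcal Q\le C\cF$.

\paragraph{The Compressible Case.}
Here $\eps=1$. Differentiating $\tilde\psi\circ\Phi=\psi$, we get
\[
D_t\tilde\psi=(\partial_t\psi+u\cdot\nabla\psi)\circ\Phi^{-1}-(\dot\Phi\circ\Phi^{-1})\cdot\nabla\tilde\psi .
\]
The last term has Lipschitz norm $O(\sqrt\cF)$. By~\eqref{eq:c2}, it contributes $O(\cF)$ to $\mathcal Q$. By the continuity equation, the first term equals $-p'(\varrho)\dive v$ in $\Omega$. Both functions are Lipschitz, so they differ by $O(h)$ on $\Lambda$. Using $\mu=\sigma\omega$, we arrive at
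\begin{align*}
\mathcal Q={}&-\int\big[p(\sigma)-p(\varrho)-p'(\varrho)(\sigma-\varrho)\big]\dive v\dd\omega\\
&+\int\big[p(\varrho)-\varrho\,p'(\varrho)\big]\dive v\dd(\lambda-\omega)+O(\cF).
\end{align*}
By~\eqref{eq:p} and~\eqref{eq:c1}, again $\mathcal Q\le C\cF$.

\paragraph{Conclusion.}
By~\eqref{eq:dF} and Gronwall's Lemma, $\cF\le C\cE$ on $[0,T_*]$, with $C$ independent of $T_*$. If $C\cE_o<\eta_o^2/4$, continuity forces $T_*=T$.

Item~(1) follows from~\eqref{eq:F}, since $|X_j-Y_j|\le C|\eta|$ and $\dot X_j-\dot Y_j=Z_j(X_j)+(O_j-\mathrm{Id})\dot Y_j$.

For item~(2), observe that
\[
|\dot x_i-\dot y_i|\le|w_i|+C\big(|\eta|+\delta+|x_i-y_i|\big),
\]
and apply Gronwall's Lemma to $\sum_im_i|x_i-y_i|^2$.

By~\eqref{eq:U}, $\int\min\{1,|\sigma-\varrho|^2\}\dd\mu\le C\,\cU\le C\eps^2\cE$. In case~\textbf{(I)} this is item~(3). In case~\textbf{(C)}, combine it with item~(2) and with $|\varrho(t,x_i)-\rho(t,y_i)|\le C(|\eta|+|x_i-y_i|)$.

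Item~(4) follows from Lemma~\ref{lem:z}(i) and from $\mu(\Lambda)\le C(h+\cU)\le C\cD$, a consequence of~\eqref{eq:p} and~\eqref{eq:loc}.

Finally, fix $Z\in\RR$. Since $\nabla Z$ is skew symmetric,
\[
\int_{S_j}\ddot X_j\cdot Z(X_j)\dd\mm_j=\frac{\mathrm d}{\mathrm dt}\int_{S_j}\dot X_j\cdot Z(X_j)\dd\mm_j ,
\]
and likewise for $Y_j$. Integrating the equations of the solids in time, item~(5) follows from item~(1).
\end{proof}

\section{Proofs Related to Section~\ref{sec:EX}}
\label{sec:P3}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Let $\phi_k(r)=(1-r)_+^k(1+kr)$. Then $\phi_k'(r)=-k(k+1)\,r\,(1-r)_+^{k-1}$. This gives the monotonicity, the $\C2$ regularity of $\phi_k(|x|)$ and the bound $|\phi_k'|\le C\phi_k^{1-1/k}$.

Call $F_k$ the Fourier transform of $\phi_k(|x|)$. For $d\in\{2,3\}$, $\phi_4$ is Wendland's $\C2$ function of minimal degree. By~\cite[Theorem~10.35]{Wen}, the bounds
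\begin{equation}
\label{eq:wen}
C^{-1}(1+|\xi|)^{-d-3}\le F_k(\xi)\le C\,(1+|\xi|)^{-d-3}
\end{equation}
hold for $k=4$. A direct computation shows that $r\phi_k'=(k+1)(\phi_k-\phi_{k-1})$. In Fourier variables this reads
\begin{equation}
\label{eq:rec}
\xi\cdot\nabla F_k=(k+1)F_{k-1}-(k+1+d)F_k,
\quad\text{whence}\quad
F_k(\xi)=(k+1)\int_0^1r^{k+d}F_{k-1}(r\xi)\dd r .
\end{equation}
For $r\in\,]0,1]$ we have $r(1+|\xi|)\le1+r|\xi|\le1+|\xi|$. By induction, \eqref{eq:wen} holds for all $k\ge4$, with $C$ depending on $k$. Since $F_k$ is radial, the first identity in~\eqref{eq:rec} gives $|\xi|\,|\nabla F_k|\le CF_k$ for $k\ge5$.
\end{proof}

\begin{proof}[Proof of Lemmas~\ref{lem:water} and~\ref{lem:gas}]
The law~\eqref{eq:tait} satisfies~\textbf{(p)} with $\cI=\,]\kappa^{1/\gamma},+\infty[$, which contains $1$. The law $p(r)=r^\gamma$ satisfies~\textbf{(p)} with $\cI=\,]0,+\infty[$.

Each Voronoi cell has diameter at most $\Delta$ and contains $\Omega_{Y(0)}\cap B(x_i(0),\Delta/4)$. By the interior sphere condition, $m\ge\Delta^d/C$. Then~\eqref{eq:choice} gives
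\[
\frac{\Delta^2}{h^2}=h^s,\qquad \frac h{m^{1/k}}\le C\,h^{1-3d/(2k+d)}=C\,h^s ,
\]
and both claims follow from~\eqref{eq:err}.
\end{proof}

\end{document}
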